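\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dH}{\mathbb H}
\newcommand{\dG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[FD scheme for the BO equation with $L^2$ data]{Global convergence of a finite difference scheme for the Benjamin--Ono equation with $L^2$ data}
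\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Crank--Nicolson difference scheme of Dutta, Holden, Koley and Risebro for the Benjamin--Ono equation $u_t=uu_x+Hu_{xx}$. For every $u_0\in L^2(\R)$ and every $T>0$, we prove that the approximations converge to the solution in $L^2(\R)$, uniformly on $[0,T]$. No CFL condition is needed. We assume only that $\Dt\ge c\,\Dx^{8/5}$, which allows $\Dt=\lambda\Dx$ for any $\lambda>0$. The proof combines a discrete smoothing effect with a uniqueness theorem for weak solutions. For smoother data, on the line and on the torus, we prove global error estimates with no relation between $\Dt$ and $\Dx$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the numerical approximation of rough solutions of the Benjamin--Ono (BO) equation, a model for long internal waves in deep water \cite{Benjamin,Ono}. The Cauchy problem is
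\begin{equation}\label{eq:BO}
\begin{cases}
u_t=uu_x+Hu_{xx}, & x\in\R,\ 0\le t\le T,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $u$ is real and the Hilbert transform $H$ is the Fourier multiplier $-i\sgn\xi$. We also treat the same problem on $\T=\R/2L\Z$.

Global well-posedness of \eqref{eq:BO} was proved in $H^1(\R)$ by Tao \cite{Tao}, in $L^2(\R)$ by Ionescu and Kenig \cite{IK}, and in $L^2(\T)$ by Molinet \cite{Molinet}; see also \cite{MP}. Using integrability, it has been extended to $H^s$ with $s>-1/2$ \cite{GKT,KLV}. Weak solutions with $L^2(\R)$ data had been constructed earlier by Ginibre and Velo \cite{GV}, by means of Kato's smoothing effect \cite{Kato}. The well-posedness results do not say that such a weak solution is the one given by the flow. The best unconditional uniqueness result known to us \cite{MoP} requires $s>3-\sqrt{33/4}>0$.

On the numerical side, Thom\'ee and Vasudeva Murthy \cite{TV} proved error estimates for a Crank--Nicolson scheme and smooth periodic solutions. Dutta, Holden, Koley and Risebro \cite{DHKR} introduced the scheme
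\begin{equation}\label{eq:scheme}
u^{n+1}_j=u^n_j+\Dt\,\tilde u^{n+1/2}_jDu^{n+1/2}_j+\Dt\,\dH\bigl(D_+D_-u^{n+1/2}\bigr)_j,
\end{equation}
where $u^{n+1/2}=(u^n+u^{n+1})/2$ and the remaining notation is recalled in Section~\ref{sec:scheme}. They proved uniform convergence for $u_0\in H^2$ and $\Dt=\mathcal O(\Dx)$, up to a time depending on $\norm{u_0}_{H^2}$. Related schemes for the fractional KdV equation are analyzed in \cite{DS}.

We know of two earlier convergence results for BO with $L^2$ data. Galtung \cite{Galtung} showed that a sequence of Galerkin approximations converges in $L^2(0,T;L^2_{\rm loc}(\R))$ to some weak solution, with $T$ depending on $\norm{u_0}_{L^2}$. Alama Bronsard and Laurens \cite{AL} proved convergence in $C([0,T];L^2(\T))$ for every $T$. Their schemes, which generalize that of \cite{ACD}, discretize G\'erard's explicit solution formula \cite{Gerard} on the torus rather than the equation.

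We show (Theorem~\ref{thm:main}) that for every $u_0\in L^2(\R)$ and every $T>0$, the approximations \eqref{eq:scheme} converge to the solution of \eqref{eq:BO} in $L^\infty(0,T;L^2(\R))$, as $\Dx,\Dt\to0$ with $\Dt\ge c\,\Dx^{8/5}$. To our knowledge, convergence to the solution in this norm for all $L^2(\R)$ data was not known for any scheme. We also prove the error bound
\[
\mathcal O\bigl(\Dx^{s/2}+\Dt^{s/3}\bigr)
\]
for $H^s$ data, on every time interval and with no relation between $\Dx$ and $\Dt$. Here $1\le s\le4$ on the line (Theorem~\ref{thm:rate}) and $5/4<s\le4$ on the torus (Theorem~\ref{thm:per}). In particular, the uniform convergence of \cite{DHKR} holds for all times and all $s>3/2$.

The proof for $L^2$ data has two parts. The first is a discrete version of Kato's smoothing effect, a tool used for KdV schemes in \cite{AF,HKR,DS2} and for BO in \cite{Galtung}. Here it must cope with the jump of the symbol of $\dH$ at the highest grid frequency. The second part (Theorem~\ref{thm:unique}) states that a weak solution in $L^\infty(0,T;L^2)$ with a weighted $L^4$ bound coincides with the solution of \cite{IK}. We prove it by linearizing G\'erard's formula. The error estimates use a relative energy argument with regularized data, as Court\`es, Lagouti\`ere and Rousset \cite{CLR} did for KdV.

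We do not prove convergence for all $L^2$ data in two cases: time steps much smaller than $\Dx^{8/5}$, and the periodic problem. There our results need the regularity stated above.

Section~\ref{sec:scheme} contains the analysis on the line, and Section~\ref{sec:per} the changes needed on the torus. Numerical experiments with the scheme can be found in \cite{DHKR}.

\section{The finite difference scheme}\label{sec:scheme}

We write $h=\Dx\le1/4$, $\tau=\Dt\le1$, $x_j=jh$, $t_n=n\tau$ and $\ip{x}=(1+x^2)^{1/2}$. Constants $C$ never depend on $h$ or $\tau$. For a grid function $p=(p_j)_{j\in\Z}$ let $(S^\pm p)_j=p_{j\pm1}$ and
\[
D_\pm=\pm\tfrac1h(S^\pm-1),\qquad D=\tfrac12(D_++D_-),\qquad \tilde p=\tfrac13(S^+p+p+S^-p).
\]
We identify $p$ with the step function equal to $p_j$ on $[x_j,x_{j+1})$. Its $L^r$ norm is denoted by $\norm p_r$, and we put $\norm p=\norm p_2$ and $\ip{p,q}=h\sum_jp_jq_j$. We have
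\begin{equation}\label{eq:sob}
\norm p_\infty^2\le2\norm p\norm{D_+p},\qquad \norm{Dp}^2\le\norm{D_+p}^2\le\norm p\norm{D_+D_-p}.
\end{equation}
The restriction of a continuous function $w$ to the grid is denoted by $w_h$, and the subscript is dropped when $w$ multiplies a grid function. By the Cauchy--Schwarz inequality on each cell,
\begin{equation}\label{eq:sample}
\norm{w_h-w}_{L^2}\le h\norm{w_x}_{L^2}.
\end{equation}

The Fourier transform of a function is $\hat w(\xi)=\int we^{-ix\xi}\,dx$. That of a grid function is the $2\pi/h$-periodic function $\hat p(\xi)=h\sum_jp_je^{-ix_j\xi}$. Let $\mathsf M$ be a multiplier on $\ell^2$ with a periodic Lipschitz symbol $m$, and let $\varrho$ be a Schwartz function. Writing $\varrho$ as a superposition of exponentials gives
\begin{equation}\label{eq:comm}
\norm{\mathsf M(\varrho p)-\varrho\,\mathsf Mp}\le\Lip(m)\,\norm p\int_\R\abs{\eta\,\hat\varrho(\eta)}\,d\eta .
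\end{equation}

The nonlinear term $\dG(p)=\tilde p\,Dp$ satisfies
\begin{gather}
\dG(p)=D_-Q(p),\qquad Q(p)=\tfrac16\bigl(p^2+pS^+p+(S^+p)^2\bigr),\label{eq:Q}\\
p\,\dG(p)=\tfrac16D_-\bigl(p\,S^+p\,(p+S^+p)\bigr).\label{eq:flux}
\end{gather}
In particular, $\norm{Q(p)}_1\le\frac12\norm p^2$ and $\ip{\dG(p),p}=0$.

\subsection*{The discrete Hilbert transform on $\R$}
As in \cite{DHKR}, let
\[
(\dH p)_j=\frac1\pi\sum_{k\ne j}\frac{1-(-1)^{j-k}}{j-k}\,p_k .
\]
By the Fourier series of the square wave, its symbol is $-i\sgn\xi$ for $\abs\xi<\pi/h$. Thus $\dH$ is a skew-symmetric isometry that commutes with differences. Moreover, $\dH w_h=(Hw)_h$ if $w\in L^2$ has spectrum in $[-\pi/h,\pi/h]$. Splitting a general $w$ at frequency $\pi/h$ and applying \eqref{eq:sample} to the high frequencies, we get
\begin{equation}\label{eq:alias}
\norm{\dH w_h-(Hw)_h}\le Ch^2\norm w_{H^2}.
\end{equation}

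Set $A=\dH D_+D_-$ and $\Lambda=\dH D$. Then $A$ is skew-symmetric and $\norm{Ap}=\norm{D_+D_-p}$. The symbol of $\Lambda$ is $\lambda(\xi)=\abs{\sin h\xi}/h$. It is even, $\pi/h$-periodic and $1$-Lipschitz, and $\lambda(\xi)\ge\frac2\pi\dist(\xi,\frac\pi h\Z)$.

\begin{lemma}\label{lem:GN}
For $p\in\ell^2$ we have $\norm p_4^4\le C\norm p^2\norm{\Lambda^{1/2}p}^2$.
\end{lemma}

\begin{proof}
For $a>0$, the integral of $(a+\lambda)^{-2}$ over a period of $\hat p$ is at most $C/a$. The Hausdorff--Young and H\"older inequalities therefore give
\[
\norm p_4^4\le C\norm{\hat p}_{L^{4/3}}^4\le Ca^{-1}\bigl(a\norm p^2+\norm{\Lambda^{1/2}p}^2\bigr)^2 .
\]
For $p\neq0$ take $a=\norm{\Lambda^{1/2}p}^2/\norm p^2$.
\end{proof}

\subsection*{The difference scheme}
In this notation, \eqref{eq:scheme} reads
\begin{equation}\label{eq:CN}
u^{n+1}-u^n=\tau\bigl(Av+\dG(v)\bigr),\qquad v=u^{n+1/2}.
\end{equation}
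We first show that it can be solved under a condition that does not involve $h$.

\begin{lemma}\label{lem:solve}
There is an absolute constant $c_0>0$ with the following property. If $\norm{u^0}\le M$ and $\tau M^4\le c_0$, then \eqref{eq:CN} has a unique solution $u^n\in\ell^2$, $n\ge0$, and
\begin{equation}\label{eq:basic}
\norm{u^n}=\norm{u^0},\qquad \norm{D_+D_-u^{n+1/2}}\le\frac{CM}{\tau},\qquad \norm{D_+u^{n+1/2}}\le\frac{CM}{\tau^{1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Pairing \eqref{eq:CN} with $v$ shows that any solution has $\norm{u^{n+1}}=\norm{u^n}$, and hence $\norm v\le M$. With $\mathcal R=(1-\frac\tau2A)^{-1}$, which has norm at most one, \eqref{eq:CN} is equivalent to
\[
v=\mathcal Ru^n+\tfrac\tau2\mathcal RD_-Q(v).
\]
For $\abs\xi\le\pi/h$, the symbol of $\tau\mathcal RD_-$ is bounded by $C\tau\abs\xi(1+\tau^2\xi^4)^{-1/2}$, whose $L^2$ norm is $C\tau^{1/4}$. Therefore
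\[
\norm{\tau\mathcal RD_-(Q(p)-Q(q))}\le C\tau^{1/4}\norm{Q(p)-Q(q)}_1\le C\tau^{1/4}(\norm p+\norm q)\norm{p-q}.
\]
For small $c_0$, the fixed point equation is thus given by a contraction of the ball $\norm v\le2M$. This proves existence and uniqueness. Next, \eqref{eq:CN} and \eqref{eq:sob} give
\[
\norm{Av}\le\frac{2M}\tau+\norm v_\infty\norm{Dv}\le\frac{2M}\tau+CM^{5/4}\norm{Av}^{3/4}.
\]
Hence $\norm{Av}\le4M/\tau+CM^5\le CM/\tau$. The last bound in \eqref{eq:basic} follows from \eqref{eq:sob}.
\end{proof}

\begin{remark}
This contraction is the iteration proposed in \cite{DHKR} for computing $u^{n+1}$. So that iteration converges without a CFL condition.
\end{remark}

We turn to the smoothing effect. Fix a real Schwartz function $\rho$ such that $\hat\rho$ is supported in $[-\frac12,\frac12]$ and $\rho\ge1$ on $[-1,1]$. Put $\rho_y=\rho(\cdot-y)$. The mesh condition is
\begin{equation}\label{eq:mesh}
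\tau\ge c\,h^{8/5}\qquad\text{for a fixed } c>0 .
\end{equation}

\begin{lemma}\label{lem:kato}
Assume \eqref{eq:mesh} and the hypotheses of Lemma~\ref{lem:solve}. Then for every $T>0$,
\[
\sup_{y\in\R}\ \tau\sum_{t_n\le T}\Bigl(\norm{\Lambda^{1/2}(\rho_yu^{n+1/2})}^2+\norm{\rho_yu^{n+1/2}}_4^4\Bigr)\le C(M,T,c).
\]
\end{lemma}

\begin{proof}
Let $\phi(x)=\int_{-\infty}^x\rho_y^2$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the grid frequencies in $(0,\pi/h)$ and $(-\pi/h,0)$. In place of Kato's multiplier $\phi$, we use the bounded symmetric operator
\[
B=\tfrac12(\phi-\dH\phi\dH)=\phi-K,\qquad K=\Pi_+\phi\Pi_-+\Pi_-\phi\Pi_+ .
\]
By \eqref{eq:CN}, with $v=u^{n+1/2}$,
\begin{equation}\label{eq:virial}
\frac{\ip{Bu^{n+1},u^{n+1}}-\ip{Bu^n,u^n}}{\tau}=2\ip{Bv,Av}+2\ip{\phi v,\dG(v)}-2\ip{Kv,\dG(v)} .
\end{equation}
We estimate the three terms on the right, with constants independent of $y$.

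Since $\dH$ is an isometry commuting with $D_+D_-$,
\begin{align*}
2\ip{Bv,Av}&=\ip{D_+D_-(\phi v)-\phi D_+D_-v,\dH v}\\
&=h^{-1}\ip{D_+\phi\,S^+v-D_-\phi\,S^-v,\dH v}.
\end{align*}
As $\abs{D_\pm\phi-\rho_y^2}\le Ch$, this equals $2\ip{\rho_y^2Dv,\dH v}+\mathcal O(M^2)$. We apply \eqref{eq:comm} first to $D$ and then to $\Lambda$, and obtain
\begin{equation}\label{eq:t1}
2\ip{Bv,Av}=-2\ip{\rho_y^2v,\Lambda v}+\mathcal O(M^2)=-2\norm{\Lambda^{1/2}(\rho_yv)}^2+\mathcal O(M^2).
\end{equation}

For the second term we use \eqref{eq:flux} and sum by parts. We have $\abs{D_\pm\phi}\le C\ip{x-y}^{-2}$ and $\ip{x-y}^{-4}\le C\sum_{k\in\Z}\ip{k}^{-4}\rho_{y+k}(x)^4$. Thus
\begin{equation}\label{eq:t2}
\abs{\ip{\phi v,\dG(v)}}\le Ch\sum_j\frac{\abs{v_j}^3}{\ip{x_j-y}^2}\le CM\Bigl(\sum_{k\in\Z}\ip{k}^{-4}\norm{\rho_{y+k}v}_4^4\Bigr)^{1/2}.
\end{equation}

For the third term, note that $\phi$ has spectrum in $[-1,1]$. Multiplication by $\phi$ therefore moves grid frequencies by at most $1$, modulo $2\pi/h$. Let $P_0$ and $P_1$ be the projections onto $I_0=[-1,1]$ and $I_1=\pi/h+[-1,1]$. A frequency can be moved between $(0,\pi/h)$ and $(-\pi/h,0)$ only inside $I_0$ or inside $I_1$. Hence $K=P_0KP_0+P_1KP_1$, and
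\[
\abs{\ip{Kv,\dG(v)}}\le C\norm v\sup_{I_0}\bigl|\widehat{\dG(v)}\bigr|+C\norm{P_1v}\sup_{I_1}\bigl|\widehat{\dG(v)}\bigr| .
\]
By \eqref{eq:Q}, the first supremum is at most $\norm{Q(v)}_1\le M^2$. For the second one we start from
\[
\bigl|\widehat{\dG(v)}(\xi)\bigr|\le\int_{-\pi/h}^{\pi/h}\lambda(\xi_2)\abs{\hat v(\xi_1)}\abs{\hat v(\xi_2)}\,d\xi_1,\qquad \xi_2=\xi-\xi_1 .
\]
Let $\xi\in I_1$. Then $\lambda(\xi_2)\le\lambda(\xi_1)+1$, so the factor $\lambda$ can be placed on either variable. Also, one of $\xi_1,\xi_2$ belongs to
\[
E=\{\eta:\dist(\eta,\tfrac{2\pi}h\Z)\ge1/h\},
\]
and $I_1\subset E$. The projection $P_E$ onto $E$ satisfies $\norm{P_Ev}\le Ch^2\norm{D_+D_-v}$. Placing $\lambda$ on the other variable and using \eqref{eq:basic}, we find
\[
\norm{P_1v}\sup_{I_1}\bigl|\widehat{\dG(v)}\bigr|\le C\norm{P_Ev}^2\bigl(\norm{Dv}+\norm v\bigr)\le CM^3h^4\tau^{-5/2}.
\]
By \eqref{eq:mesh}, it follows that
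\begin{equation}\label{eq:t3}
\abs{\ip{Kv,\dG(v)}}\le C(c)M^3 .
\end{equation}

Let $X$ and $Y$ be the suprema over $y$ of the first and the second sum in the statement. Both are finite on a fixed mesh. Multiply \eqref{eq:virial} by $\tau$ and sum over $n$. The left side telescopes and is $\mathcal O(M^2)$. So \eqref{eq:t1}--\eqref{eq:t3} give $X\le C+CY^{1/2}$, while Lemma~\ref{lem:GN} gives $Y\le CM^2X$. Hence $X+Y\le C$.
\end{proof}

By a \emph{weak solution} of \eqref{eq:BO} we mean a bounded, weakly continuous map $u\colon[0,T]\to L^2(\R)$ such that, for all $\psi\in H^2(\R)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int_\R\bigl(u(t)-u_0\bigr)\psi\,dx=-\int_0^t\!\!\int_\R\Bigl(uH\psi_{xx}+\frac{u^2}2\psi_x\Bigr)dx\,dt' .
\end{equation}
For $t\in[t_n,t_{n+1})$, define $u_\Delta(t)=u^n$ and $v_\Delta(t)=u^{n+1/2}$.

\begin{lemma}\label{lem:compact}
Take a sequence of meshes with $h,\tau\to0$ that satisfies \eqref{eq:mesh}, and assume $u^0\to u_0$ in $L^2(\R)$. Along a subsequence, $u_\Delta(t)$ converges weakly in $L^2$, uniformly for $t\in[0,T]$, to a weak solution $u$ with
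\begin{equation}\label{eq:L4}
\sup_{y\in\R}\int_0^T\!\!\int_y^{y+1}u^4\,dx\,dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be real with $\hat\psi\in C_0^\infty$. Such functions are dense in $H^2$. For small $h$ we have $A\psi_h=(HD_+D_-\psi)_h$, which tends to $H\psi_{xx}$ in $L^2$ by \eqref{eq:sample}. The scheme gives
\begin{equation}\label{eq:tested}
\ip{u^{n+1}-u^n,\psi_h}=-\tau\ip{u^{n+1/2},A\psi_h}-\tau\ip{Q(u^{n+1/2}),D_+\psi_h},
\end{equation}
and the right side is bounded by $C_\psi\tau$. We apply the Arzel\`a--Ascoli theorem, a diagonal argument and the $\ell^2$ bound. Along a subsequence, both $u_\Delta(t)$ and $v_\Delta(t)$ then converge weakly, uniformly in $t$, to a weakly continuous $u$ with $u(0)=u_0$.

Fix $y$ and consider the grid function $p(t)=\rho_yv_\Delta(t)$. It converges weakly to $\rho_yu$, and $\hat p(t,\xi)\to\widehat{\rho_yu}(t,\xi)$ pointwise and boundedly. Let $R\ge1$. We use Lemma~\ref{lem:kato} for $R\le\abs\xi\le\pi/(2h)$, and \eqref{eq:basic} for the higher frequencies, to get
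\[
\int_0^T\!\!\int_{R\le\abs\xi\le\pi/h}\abs{\hat p}^2d\xi\,dt\le\frac CR+Ch^2\int_0^T\norm{D_+p}^2dt\le\frac CR+\frac{Ch^2}\tau .
\]
By \eqref{eq:mesh}, $h^2/\tau\to0$. Hence $\limsup\int_0^T\norm p^2dt\le\int_0^T\norm{\rho_yu}_{L^2}^2dt$, and $p\to\rho_yu$ strongly in $L^2(\R\times[0,T])$.

Since $y$ is arbitrary, $v_\Delta\to u$ in $L^2_{\rm loc}(\R\times[0,T])$, and so $Q(v_\Delta)\to u^2/2$ in $L^1_{\rm loc}$. Furthermore, $Q(v_\Delta(t))$ is bounded in $L^1(\R)$, and $D_+\psi_h$ converges uniformly to $\psi_x$, which vanishes at infinity. Summing \eqref{eq:tested} and passing to the limit gives \eqref{eq:weak}. The bound \eqref{eq:L4} follows from Lemma~\ref{lem:kato} and Fatou's lemma.
\end{proof}

\subsection*{Identification of the limit}
We need three known results on \eqref{eq:BO}.

First, by \cite{IK,MP}, the solution operator for smooth data extends to a group $(\Phi_t)_{t\in\R}$ that preserves the $L^2$ norm. For all $s\ge0$ and $T>0$, the map $u_0\mapsto\Phi_tu_0$ is continuous from $H^s(\R)$ to $C([-T,T];H^s(\R))$. We call $\Phi_tu_0$ \emph{the solution} of \eqref{eq:BO}.

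Second, a solution $v$ with data in $H^\infty(\R)$ satisfies
\begin{equation}\label{eq:tao}
\int_0^T\norm{v_x}_{L^\infty}dt\le C\bigl(T,\norm{v(0)}_{H^1}\bigr).
\end{equation}
This is the $L^4_tW^{1,\infty}_x$ bound of \cite[Theorem~3.1]{Tao}, combined with scaling and the global $H^1$ bound. We use it together with the standard energy estimates
\begin{equation}\label{eq:energy}
\norm{v(t)}_{H^k}\le\exp\Bigl(C_k\int_0^t\norm{v_x}_{L^\infty}dt'\Bigr)\norm{v(0)}_{H^k},\qquad k=0,1,2,\dots
\end{equation}

The third result is G\'erard's formula. Let $\Pi$ be the projection onto the Hardy space $L^2_+$ of complex functions with spectrum in $[0,\infty)$. Such functions extend holomorphically to the upper half plane. For $\sigma>0$ let
\[
\cD_\sigma=\bigl\{k\in L^2_+:e^{i\sigma\xi^2}\hat k\in H^1(0,\infty)\bigr\},\qquad Ik=\hat k(0+).
\]
For real $v\in H^2(\R)$, define $\cA_v\colon\cD_\sigma\to L^2_+$ by
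\[
\widehat{\cA_vk}(\xi)=i\hat k'(\xi)-2\sigma\xi\hat k(\xi)-\sigma\widehat{vk}(\xi),\qquad\xi>0 .
\]
Then \cite[Theorem~4]{Gerard}, applied to $-u/2$, states that
\begin{equation}\label{eq:gerard}
F_\sigma(v):=(\Pi\Phi_\sigma v)(z)=\frac1{2\pi i}\,I(\cA_v-z)^{-1}\Pi v,\qquad\im z>0 .
\end{equation}
The formula has been extended to $L^2$ data \cite{Chen}, but we use it only for smooth data. The next lemma is the key step. Its constant involves only $L^2$ norms, and no derivative of $R$ appears on the right of \eqref{eq:lip}.

\begin{lemma}\label{lem:lip}
Fix $z$ with $\im z>0$, and let $M\ge1$ and $1\le\sigma\le T+1$. Let $v,w\in H^2(\R)$ be real, with $L^2$ norms at most $M$. If $w-v=R_x+e$ with $R\in H^1\cap L^1$ and $e\in L^2$, then
\begin{equation}\label{eq:lip}
\abs{F_\sigma(w)-F_\sigma(v)}\le C\Bigl(\norm R_{L^1}+\norm{\ip{x}^{-1}R}_{L^2}+\norm e_{L^2}\Bigr),
\end{equation}
where $C$ depends only on $M$, $T$ and $z$.
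\end{lemma}

\begin{proof}
In this proof $\norm\cdot$ is the norm of $L^2(\R)$, and $(k,l)=\int k\bar l\,dx$.

\emph{Step 1: resolvent bounds.} Integration by parts in $\xi$ gives
\begin{equation}\label{eq:green}
(\cA_vk,l)-(k,\cA_vl)=\frac1{2\pi i}\,Ik\,\overline{Il},\qquad k,l\in\cD_\sigma .
\end{equation}
So $\im(\cA_vk,k)=-\abs{Ik}^2/(4\pi)$, and consequently
\begin{equation}\label{eq:res}
\norm k+\abs{Ik}\le C\norm{(\cA_v-z)k},\qquad \norm k\le C\bigl(\norm{(\cA_v-\bar z)k}+\abs{Ik}\bigr).
\end{equation}
The maps $k\mapsto(\cA_v-z)k$ and $k\mapsto((\cA_v-\bar z)k,Ik)$ are bijections from $\cD_\sigma$ onto $L^2_+$ and $L^2_+\times\mathbb C$, respectively. For $v=0$ this follows by solving a first order ODE in $\xi$. For general $v$ it follows from \eqref{eq:res} by the method of continuity along $\theta v$, $0\le\theta\le1$.

Since $\hat k$ has a jump of size $Ik$ at the origin, we have in physical space
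\begin{equation}\label{eq:phys}
xk+2i\sigma k_x=\cA_vk+\sigma\Pi(vk)+\frac i{2\pi}Ik .
\end{equation}
The modulus of the left side is $2\sigma\bigl|(e^{-ix^2/(4\sigma)}k)_x\bigr|$. Integrating over intervals of length $\ell$, we find
\[
\norm k_{L^\infty}\le\ell^{-1/2}\norm k+\tfrac12\ell^{1/2}\bigl(\norm{\cA_vk}+\norm{vk}\bigr)+\ell\abs{Ik}<\infty .
\]
Now $\norm{vk}\le M\norm k_{L^\infty}$, and the choice $\ell=M^{-2}$ yields
\begin{equation}\label{eq:sup}
\norm k_{L^\infty}\le C\bigl(\norm k+\norm{\cA_vk}+\abs{Ik}\bigr).
\end{equation}
All of this also holds with $w$ in place of $v$.

\emph{Step 2: a formula for the difference.} Define $f,g\in\cD_\sigma$ by
\[
(\cA_w-z)f=\Pi w,\qquad(\cA_v-\bar z)g=0,\qquad Ig=1 .
\]
By Step 1, $\abs{If}\le C$, and the norms of $f$ and $g$ in $L^2\cap L^\infty$ are at most $C$. By \eqref{eq:green},
\[
\frac1{2\pi i}Ik=((\cA_v-z)k,g)\qquad\text{for all }k\in\cD_\sigma .
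\]
Taking $k=(\cA_v-z)^{-1}\Pi v$ gives $F_\sigma(v)=\int v\bar g\,dx$. Next take $k=f$, for which $(\cA_v-z)f=\Pi w+\sigma\Pi((w-v)f)$. Subtracting, we obtain
\begin{equation}\label{eq:diff}
F_\sigma(w)-F_\sigma(v)=\int_\R(w-v)\,\Gamma\,dx,\qquad\Gamma=(1+\sigma f)\bar g .
\end{equation}

\emph{Step 3: decay of $g$.} The function $\gamma=\hat g$ solves
\[
i\gamma'(\xi)=(2\sigma\xi+\bar z)\gamma(\xi)+\frac\sigma{2\pi}\int_0^\infty\hat v(\xi-\eta)\gamma(\eta)\,d\eta,\qquad\gamma(0)=1 .
\]
The integral is continuous in $\xi$ and bounded by $C$. So $\gamma\in C^1([0,\infty))$ and $\abs{\gamma'(0)}\le C$. For $a>0$, define $g_a\in L^2_+$ by $\hat g_a(\xi)=(\gamma(\xi+a)-\gamma(\xi))/a$ for $\xi>0$. Subtracting the equations at $\xi+a$ and at $\xi$ shows that $g_a\in\cD_\sigma$, and that the Fourier transform of $(\cA_v-\bar z)g_a$ is
\[
2\sigma\gamma(\xi+a)+\frac\sigma{2\pi a}\int_0^a\hat v(\xi+a-\eta)\gamma(\eta)\,d\eta,\qquad\xi>0 .
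\]
Its $L^2$ norm is at most $C(1+\sup_{[0,a]}\abs\gamma)$. Also, $Ig_a\to\gamma'(0)$ as $a\to0$. By \eqref{eq:res} and \eqref{eq:sup},
\[
\limsup_{a\to0}\bigl(\norm{g_a}+\norm{g_a}_{L^\infty}\bigr)\le C .
\]
The weak limit of $g_a$ has Fourier transform $\gamma'\mathbf 1_{\xi>0}$, so it equals $-ixg-\frac1{2\pi}$. We conclude that
\begin{equation}\label{eq:decay}
\abs{g(x)}\le C\ip{x}^{-1}.
\end{equation}

\emph{Step 4: the derivative of $\Gamma$.} By \eqref{eq:phys},
\begin{align*}
2i\sigma g_x&=(\bar z-x)g+\sigma\Pi(vg)+\tfrac i{2\pi},\\
2i\sigma f_x&=(z-x)f+\Pi w+\sigma\Pi(wf)+\tfrac i{2\pi}If .
\end{align*}
Put $k=(x+i)vg$, so that $\norm k\le C$ by \eqref{eq:decay}. The function $k_-=k-\Pi k$ is holomorphic in the lower half plane, with $\abs{k_-(-i)}\le C\norm k$, and
\[
\Pi(vg)=\Pi\Bigl(\frac k{x+i}\Bigr)=\frac{\Pi k+k_-(-i)}{x+i}.
\]
Therefore
\[
\abs{g_x}\le C+\ip{x}^{-1}b_1,\qquad\abs{f_x}\le C\ip{x}+b_2,\qquad\norm{b_1}+\norm{b_2}\le C .
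\]
Together with \eqref{eq:decay} and the bound on $f$, this gives $\abs\Gamma\le C\ip{x}^{-1}$ and $\abs{\Gamma_x}\le C+\ip{x}^{-1}b$, where $\norm b\le C$. Inserting $w-v=R_x+e$ in \eqref{eq:diff} and integrating by parts proves \eqref{eq:lip}.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $u$ be a weak solution of \eqref{eq:BO} such that
\begin{equation}\label{eq:class}
\int_0^T\Bigl(\int_\R\frac{u^4}{1+x^2}\,dx\Bigr)^{1/2}dt<\infty .
\end{equation}
Then $u(t)=\Phi_tu_0$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Let a subscript $\eps$ denote convolution in $x$ with a standard nonnegative, compactly supported mollifier. By \eqref{eq:weak}, $u_\eps$ is a Lipschitz function of time with values in every $H^k$. For almost every time,
\[
\partial_tu_\eps=u_\eps\partial_xu_\eps+H\partial_x^2u_\eps+\partial_xR_\eps,\qquad R_\eps=\tfrac12\bigl((u^2)_\eps-(u_\eps)^2\bigr).
\]
Fix $t\in(0,T]$ and $z$, and set $\Theta(s)=F_{t+1-s}(u_\eps(s))$ for $0\le s\le t$. Let $0<\delta\le t-s$ and $\sigma=t+1-s-\delta\in[1,T+1]$. The group property gives
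\[
\Theta(s+\delta)-\Theta(s)=F_\sigma\bigl(u_\eps(s+\delta)\bigr)-F_\sigma\bigl(\Phi_\delta u_\eps(s)\bigr).
\]
By \eqref{eq:tao} and \eqref{eq:energy}, the two arguments differ by at most $C_\eps\delta$ in $L^2$. So $\Theta$ is Lipschitz, by Lemma~\ref{lem:lip} with $R=0$. For almost every $s$ we have, more precisely,
\[
u_\eps(s+\delta)-\Phi_\delta u_\eps(s)=\delta\,\partial_xR_\eps(s)+o(\delta)\qquad\text{in }L^2 .
\]
We apply Lemma~\ref{lem:lip} again to bound $\Theta'(s)$, and integrate:
\[
\abs{F_1(u_\eps(t))-F_{t+1}(u_\eps(0))}\le C\int_0^t\Bigl(\norm{R_\eps}_{L^1}+\norm{\ip{x}^{-1}R_\eps}_{L^2}\Bigr)ds .
\]
Here $C$ does not depend on $\eps$.

For almost every $s$, we have $u(s)\in L^2(dx)\cap L^4(\ip{x}^{-2}dx)$, so the integrand tends to zero as $\eps\to0$. Since $0\le R_\eps\le(u^2)_\eps$, it is dominated by $C\norm u_{L^2}^2+C\norm{\ip{x}^{-1}u^2}_{L^2}$, which is integrable by \eqref{eq:class}. Thus the right side tends to zero. The flow is continuous on $L^2$, so
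\[
(\Pi\Phi_1u(t))(z)=(\Pi\Phi_{t+1}u_0)(z)\qquad\text{whenever }\im z>0 .
\]
As the solutions are real, $\Phi_1u(t)=\Phi_{t+1}u_0$. It remains to apply $\Phi_{-1}$.
\end{proof}

We now have everything needed for the main result.

\begin{theorem}\label{thm:main}
Let $u_0\in L^2(\R)$, $T>0$ and $c>0$, and let $u$ be the solution of \eqref{eq:BO}. Let the discrete data $u^0$ converge to $u_0$ in $L^2(\R)$; for instance, let $u^0_j$ be the average of $u_0$ over $[x_j,x_{j+1})$. Then \eqref{eq:scheme} is uniquely solvable for all small $\Dt$, and
\[
\sup_{0\le t\le T}\norm{u_\Delta(t)-u(t)}_{L^2(\R)}\to0
\]
as $\Dx,\Dt\to0$ with $\Dt\ge c\,\Dx^{8/5}$.
\end{theorem}

\begin{proof}
Solvability is Lemma~\ref{lem:solve}. The bound \eqref{eq:L4} implies \eqref{eq:class}. So by Theorem~\ref{thm:unique}, every limit in Lemma~\ref{lem:compact} equals $u(t)=\Phi_tu_0$. Hence the whole family $u_\Delta(t)$ converges weakly to $u(t)$, uniformly in $t$. Both the scheme and the flow conserve the $L^2$ norm, so
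\[
\norm{u_\Delta(t)-u(t)}_{L^2}^2=\norm{u^0}^2-\norm{u_0}_{L^2}^2-2\int_\R\bigl(u_\Delta(t)-u(t)\bigr)u(t)\,dx .
\]
The set $\{u(t):0\le t\le T\}$ is compact in $L^2$. Therefore the right side tends to zero uniformly in $t$.
\end{proof}

\subsection*{Error estimates}
For smoother data, condition \eqref{eq:mesh} can be dropped.

\begin{theorem}\label{thm:rate}
Let $u_0\in H^s(\R)$ with $1\le s\le4$, let $u^0_j=u_0(x_j)$, and let $T>0$. There are $C,\tau_0>0$, depending on $u_0$, $s$ and $T$, such that
\begin{equation}\label{eq:rate}
\max_{t_n\le T}\norm{u^n-u(t_n)_h}\le C\bigl(\Dx^{s/2}+\Dt^{s/3}\bigr)
\end{equation}
for all $\Dx\le1/4$ and $\Dt\le\tau_0$. If $s>3/2$ and $\Dt=\mathcal O(\Dx)$, then
\begin{equation}\label{eq:unif}
\max_{t_n\le T}\ \sup_j\abs{u^n_j-u(x_j,t_n)}\to0\qquad\text{as }\Dx\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Put $N=\min(h^{-1/2},\tau^{-1/3})$. Let $v$ be the smooth solution whose initial value is the part of $u_0$ with frequencies $\abs\xi\le N$. These initial values form a precompact set in $H^s$, so $v$ is bounded in $C([0,T];H^s)$ uniformly in $N$. By \eqref{eq:tao},
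\begin{equation}\label{eq:vx}
\int_0^T\norm{v_x}_{L^\infty}dt\le C .
\end{equation}
For all integers $k,l\ge0$ we have
\begin{equation}\label{eq:derivs}
\norm{\partial_t^lv}_{H^k}\le C_{k,l}N^{(k+2l-s)_+}.
\end{equation}
For $l=0$, this follows from \eqref{eq:energy} and the $H^s$ bound. For $l\ge1$, it follows by induction from the equation and the product estimate
\[
\norm{fg}_{H^{k+1}}\le C\bigl(\norm f_{H^{k+1}}\norm g_{H^1}+\norm f_{H^1}\norm g_{H^{k+1}}\bigr).
\]

For any smooth solution $w$ we have $\frac d{dt}\norm{w-v}_{L^2}^2=\int v_x(w-v)^2dx$. Using \eqref{eq:vx} and letting $w$ tend to $u$, we get $\norm{u-v}_{L^2}\le CN^{-s}$. Interpolation with the $H^s$ bound gives $\norm{u-v}_{H^1}\le CN^{1-s}$. Since $hN\le1$, \eqref{eq:sample} yields
\begin{equation}\label{eq:uv}
\norm{u(t)_h-v(t)_h}\le CN^{-s},\qquad0\le t\le T .
\end{equation}

Next we estimate the truncation error. For $t_{n+1}\le T$, let $V^n=v(t_n)$, $V=\frac12(V^n+V^{n+1})$ and
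\[
r^n=\tau^{-1}\bigl(V^{n+1}_h-V^n_h\bigr)-AV_h-\dG(V_h)=(r')_h+r'',
\]
where
\begin{align*}
r'&=\frac{V^{n+1}-V^n}\tau-\frac{v_t(t_n)+v_t(t_{n+1})}2+\frac18\partial_x\bigl(V^{n+1}-V^n\bigr)^2,\\
r''&=(HV_{xx}+VV_x)_h-AV_h-\dG(V_h).
\end{align*}
The error formula for the trapezoidal rule and \eqref{eq:derivs} give $\norm{r'}_{H^k}\le C\tau^2N^{k+6-s}$ for $k=0,1$. Taylor's formula and \eqref{eq:alias} give $\norm{r''}\le Ch^2\norm V_{H^4}(1+\norm V_{H^1})$. By \eqref{eq:sample} and the choice of $N$,
\[
\norm{r^n}\le C\bigl(\tau^2N^{6-s}+h^2N^{4-s}\bigr)\le CN^{-s}.
\]

Now let $e^n=u^n-V^n_h$ and $e=e^{n+1/2}$. Then
\[
e^{n+1}-e^n=\tau\bigl(Ae+\dG(V_h+e)-\dG(V_h)-r^n\bigr).
\]
Polarizing the identity $\ip{\dG(p),p}=0$, we find
\[
\ip{\dG(V_h+e)-\dG(V_h),e}=-\ip{\dG(e),V_h}=\ip{Q(e),D_+V_h}\le\tfrac12a_n\norm e^2,
\]
where $a_n=\norm{V_x}_{L^\infty}$. Pairing the error equation with $e$ therefore gives
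\[
\norm{e^{n+1}}-\norm{e^n}\le\tfrac14\tau a_n\bigl(\norm{e^n}+\norm{e^{n+1}}\bigr)+\tau\norm{r^n}.
\]
By \eqref{eq:derivs}, $\tau a_n\le C\tau N\le1$ for small $\tau$. Moreover $\norm{v_{xt}}_{L^\infty}\le CN^3\le C/\tau$, so that
\[
\tau a_n\le\int_{t_n}^{t_{n+1}}\norm{v_x}_{L^\infty}dt+C\tau .
\]
Thus $\tau\sum_na_n\le C$ by \eqref{eq:vx}, and the discrete Gronwall inequality gives $\norm{e^n}\le C(\norm{e^0}+N^{-s})$. Combined with \eqref{eq:uv}, this proves \eqref{eq:rate}. Finally, \eqref{eq:unif} follows from \eqref{eq:rate} and $\norm p_\infty\le h^{-1/2}\norm p$.
\end{proof}

\begin{remark}
Condition \eqref{eq:mesh} enters the proof of Theorem~\ref{thm:main} only to make $u^{n+1/2}$ small at frequencies of order $1/h$. We do not claim that the exponent $8/5$ is optimal. The condition does allow $\Dt=\Dx^{3/2}$, the choice that balances the two terms in \eqref{eq:rate}.
\end{remark}

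\section{The periodic case}\label{sec:per}

On $\T=\R/2L\Z$ we use a grid with an odd number of points, and the periodic discrete Hilbert transform of \cite[Section~3]{DHKR}. It is shown there that this operator has the symbol $-i\sgn\xi$ for $\xi\in\frac\pi L\Z$ with $\abs\xi<\pi/h$. Consequently \eqref{eq:alias} remains true. So do the unique solvability and the $\ell^2$ conservation in Lemma~\ref{lem:solve}, with constants depending on $L$. The flow is continuous on $H^s(\T)$ for $s\ge0$ \cite{Molinet,MP}, and \eqref{eq:energy} is unchanged.

It remains to replace \eqref{eq:tao}. For this we use Strichartz estimates on short time intervals, following \cite{BGT,KT}.

\begin{lemma}\label{lem:per}
Let $s>5/4$, and let $v$ be a smooth periodic solution with $\norm{v(t)}_{H^s}\le M$ on $[0,T]$. Then $\int_0^T\norm{v_x}_{L^\infty}dt\le C(s,M,T,L)$.
\end{lemma}

\begin{proof}
For dyadic $K\ge1$, let $v_K$ be the part of $v$ with frequencies $K\le\abs\xi<2K$. By van der Corput's second derivative test, the kernel of $e^{tH\partial_x^2}$ restricted to these frequencies is bounded by
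\[
C\bigl(K\abs t^{1/2}+\abs t^{-1/2}\bigr)\le C\abs t^{-1/2},\qquad\abs t\le1/K .
\]
The $TT^*$ argument then gives the $L^4(J;L^\infty)$ Strichartz estimate on every interval $J$ of length at most $1/K$. By Duhamel's formula, and since $H^s$ is an algebra,
\[
\norm{\partial_xv_K}_{L^4(J;L^\infty)}\le CK\sup_J\Bigl(\norm{v_K}_{L^2}+K^{-1}\norm{(vv_x)_K}_{L^2}\Bigr)\le CK^{1-s}.
\]
Covering $[0,T]$ by $\mathcal O(K)$ such intervals gives $\norm{\partial_xv_K}_{L^4(0,T;L^\infty)}\le CK^{5/4-s}$. This is summable over $K$. The frequencies $\abs\xi<1$ are controlled by the $L^2$ norm.
\end{proof}

The proof of Theorem~\ref{thm:rate} used \eqref{eq:tao} only to obtain \eqref{eq:vx}, for solutions that are bounded in $C([0,T];H^s)$. With Lemma~\ref{lem:per} in its place, the same proof gives our last result.

\begin{theorem}\label{thm:per}
Let $u_0\in H^s(\T)$ with $5/4<s\le4$, let $u^0_j=u_0(x_j)$, and let $T>0$. Then the periodic scheme satisfies \eqref{eq:rate} for all sufficiently small $\Dx$ and $\Dt$, with no relation between them. If $s>3/2$ and $\Dt=\mathcal O(\Dx)$, it also satisfies \eqref{eq:unif}.
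\end{theorem}

\end{document}
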